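\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
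\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\dv}{\operatorname{div}}

\title[Log Canonical Complete Intersections]{Log Canonical Complete Intersections on Fano Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Cheltsov--Park bound for log canonical thresholds on Fano hypersurfaces to higher codimension. On a smooth hypersurface of index $r\geq 2k$, any $k$ properly intersecting effective $\Q$-divisors in the hyperplane class have log canonical sum, and this range is optimal. In the first case outside the range, $r=2k-1$, we find the optimal threshold and show that it is attained only by cones with a $(k-1)$-dimensional vertex. For $r>2k$ we also show that, among linear systems with base locus of codimension at least $k$, the most singular ones come from linear projections.
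\end{abstract}
\maketitle

\section{Introduction}
All varieties are defined over $\C$. Unless stated otherwise, $X\subset\PP^{n+1}$ is a smooth hypersurface of dimension $n\geq 2$ and degree $2\leq d\leq n+1$, and $H$ is its hyperplane class. Thus $-K_X=rH$, where $r=n+2-d$ is the index of $X$.

The singularities of one effective $\Q$-divisor $D\sim_\Q H$ are controlled by two results:
\begin{enumerate}
\item \cite{Che01,CP02} $\lct(X,D)\geq\min\{1,n/d\}$. That is, $(X,D)$ is log canonical when $r\geq 2$, and $\lct(X,D)\geq 1-1/d$ when $r=1$.
\item \cite{CP02,dFEM03} When $r=1$, a hyperplane section has threshold $1-1/d$ exactly if it is a cone. Its vertex is then called a generalized Eckardt point.
\end{enumerate}
On projective space there is a sharp theory in every codimension. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM03} showed that a subscheme of codimension $k$ defined in degree $m$ has threshold at least $k/m$, and they studied the equality case. Baily \cite{Bai26} recently classified the homogeneous ideals that attain the finer bound of Demailly and Pham \cite{DP14}. On hypersurfaces, estimates in codimension two are a basic tool for birational rigidity and K-stability \cite{Puk02,dFEM03,Zhuang20}. To our knowledge, however, no sharp analogue of (1) or (2) was available in codimension $k\geq 2$.

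We prove such analogues here. The natural objects are the following.

\begin{definition}
Let $1\leq k\leq n$. A \emph{proper $k$-tuple} on $X$ consists of effective $\Q$-divisors $D_1,\ldots,D_k\sim_\Q H$ such that $\Supp D_1\cap\cdots\cap\Supp D_k$ has codimension $k$.
\end{definition}

Equivalently, $D_i=\frac{1}{m_i}\dv(f_i)$, where $f_1,\ldots,f_k$ are forms of arbitrary degrees $m_1,\ldots,m_k$ that cut out a complete intersection in $X$. No generality or reducedness is assumed. Our first result says that the sum of a proper tuple is log canonical up to half the index.

\begin{introtheorem}\label{A}
If $2k\leq r$, then $(X,D_1+\cdots+D_k)$ is log canonical for every proper $k$-tuple on $X$.

More generally, the same holds on a smooth complete intersection $X\subset\PP^{n+c}$ of codimension $c$ with $-K_X=rH$, provided that $(c+1)k\leq r$.
\end{introtheorem}

For hypersurfaces the range cannot be enlarged. Whenever $d\geq 3$ and $r/2<k\leq n$, the conclusion fails for some smooth $X$, even with hyperplane sections $D_i$ (Example \ref{ex}).

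Zhu \cite{Zhu20} introduced the alpha invariant of codimension $k$, denoted $\alpha^{(k)}(X)$. It is the infimum of $m\cdot\lct(X,Z)$ over all $m\geq1$ and all complete intersections $Z$ of $k$ members of $|-mK_X|$. He observed that $\alpha^{(k)}(X)\leq k/r$ for our $X$. Theorem \ref{A} gives the opposite inequality.

\begin{corollary}\label{cor}
Suppose that $2k\leq r$.
\begin{enumerate}
\item If $Z\subset X$ is a nonempty subscheme of codimension at least $k$, cut out by forms of degrees $m_1\geq m_2\geq\cdots\geq m_s$, then
$$\lct(X,Z)\geq \frac1{m_1}+\cdots+\frac1{m_k}.$$
\item $\alpha^{(k)}(X)=k/r$.
\end{enumerate}
\end{corollary}

For comparison, the K-semistability of $X$, which is expected in general \cite[Problem 6]{XZ26}, would give $\alpha^{(k)}(X)\geq k/(n+1)$ by \cite{Zhu20}.

Our second result treats the first value of $k$ beyond the range, when $r$ is odd. For $k=1$ it gives the index one bound in (1) and the cone condition in (2).

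\begin{introtheorem}\label{B}
Suppose that $2k=r+1$. Let $D_1,\ldots,D_k$ be a proper $k$-tuple, and let $a_1,\ldots,a_k\in[0,1]$ be rational numbers with
$$a_1+\cdots+a_k\leq k-\frac1d.$$
\begin{enumerate}
\item The pair $(X,\sum a_iD_i)$ is log canonical.
\item Suppose that all $a_i<1$ and that the pair is not klt. Then $\sum a_i=k-1/d$, and there is a linear space $W\cong\PP^{k-1}$ such that every component of $\bigcap\Supp D_i$ is a cone with vertex $W$. If $d\geq 4$, then $\bigcap\Supp D_i$ is a linear section of $X$.
\end{enumerate}
Conversely, if a linear section of $X$ of codimension $k$ is a cone with vertex $\PP^{k-1}$, then the bound $k-1/d$ is attained by hyperplanes that cut it out.
\end{introtheorem}

Finally, we describe the linear systems of minimal threshold strictly inside the range of Theorem \ref{A}.

\begin{introtheorem}\label{C}
Suppose that $2k<r$. Let $\MM\subset|mH|$ be a linear system whose base locus has codimension at least $k$. Then $\lct(X,\MM)\geq k/m$. Equality holds if and only if there are linear forms $\ell_1,\ldots,\ell_k$ such that every member of $\MM$ is defined by a form in $\ell_1,\ldots,\ell_k$.
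\end{introtheorem}

\begin{remark}
We do not determine the optimal threshold when $2k\geq r+2$. We also do not claim that the range in Theorem \ref{A} is optimal when $c\geq 2$.
\end{remark}

The proofs compare two estimates for the dimension of a log canonical center of $(X,\sum a_iD_i)$ with all $a_i<1$. By a vanishing theorem, this dimension is at least $r-k$. By Pukhlikov's multiplicity bound, applied to all partial intersections of the $D_i$ and combined with the Demailly--Pham inequality, it is at most $k-1$. In Theorem \ref{B} the two estimates meet, and we analyze a transversal slice. Bounding a non-klt locus by Pukhlikov's estimate and a local multiplicity inequality goes back to \cite{Puk02,dFEM03}. Following this with Nadel vanishing on a linear section is a method used in \cite{Zhuang20}.

\section{Preliminaries}

\subsection{Singularities of pairs and vanishing}
Let $Y$ be a smooth variety and $\Delta$ an effective $\Q$-divisor. We write $A_Y(E)$ for the log discrepancy of a prime divisor $E$ over $Y$. The pair $(Y,\Delta)$ is log canonical (lc) if $A_Y(E)\geq\ord_E\Delta$ for all $E$, and klt if all these inequalities are strict. For an lc pair, a divisor with $A_Y(E)=\ord_E\Delta$ is an lc place, and its center is an lc center. The threshold of an ideal $\fa$ is $\lct(\fa)=\min_E A_Y(E)/\ord_E\fa$. The threshold of a linear system is that of its base ideal.

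The multiplier ideal $\JJ(Y,\Delta)$ has the non-klt locus $\Nklt(Y,\Delta)$ as its zero set. A germ $g\in\JJ(Y,\Delta)_x$ satisfies
\begin{equation}\label{mi}
\ord_E g>\ord_E\Delta-A_Y(E)
\end{equation}
for every $E$ with center $x$.

\begin{theorem}\label{van}
Let $Y$ be smooth and projective, and let $L$ be a Cartier divisor such that $L-(K_Y+\Delta)$ is ample.
\begin{enumerate}
\item \textup{(Nadel; see \cite[Theorem 9.4.8]{Laz04})} $H^i(Y,\JJ(Y,\Delta)\otimes L)=0$ for $i>0$.
\item \textup{(\cite{Amb03}, \cite[Theorem 11.1]{Fuj11})} If $(Y,\Delta)$ is lc and $W$ is an lc center with its reduced structure, then $H^i(Y,I_W\otimes L)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\subsection{Multiplicities of cycles}
For an effective $\Q$-cycle $Z$ and a subvariety $W$, we write $\mult_WZ$ for the multiplicity of $Z$ at a general point of $W$. The next result is due to Pukhlikov for hypersurfaces and to Suzuki in the generality stated.

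\begin{theorem}[{\cite[Proposition 5]{Puk02}, \cite[Proposition 2.1]{Suz17}}]\label{puk}
Let $X\subset\PP^{n+c}$ be a smooth complete intersection of codimension $c$. Let $Z$ be an effective cycle of pure codimension $j$ on $X$ that is rationally equivalent to $eH^j$. Then $\mult_WZ\leq e$ for every subvariety $W\subset X$ with $\dim W\geq cj$.
\end{theorem}

The members of a proper tuple are ample, so every subcollection of a proper tuple is again proper. After clearing denominators, Theorem \ref{puk} gives
\begin{equation}\label{multone}
\mult_W(D_{i_1}\cdots D_{i_j})\leq 1\qquad\text{for distinct }i_1,\ldots,i_j,\text{ if }\dim W\geq cj.
\end{equation}

We also use three classical facts about a smooth hypersurface $X$ of degree $d\geq2$. Its Gauss map is finite. It contains no linear space of dimension greater than $n/2$. By the Lefschetz theorem, every subvariety of codimension $k<n/2$ in $X$ has degree divisible by $d$.

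\subsection{Mixed multiplicities}
Let $x$ be a closed point of a smooth variety of dimension $s$. Let $\fm$ be its maximal ideal and $\fq$ an $\fm$-primary ideal. We denote by
$$e_j(\fq)=e(\fq^{[j]},\fm^{[s-j]}),\qquad 0\leq j\leq s,$$
the mixed multiplicities. Thus $e_0(\fq)=1$, and $e_j(\fq)$ is the Samuel multiplicity of the restriction of $\fq$ to a general smooth germ of dimension $j$ through $x$. Mixed multiplicities do not increase when one of the ideals is enlarged. They are multiplied by $p$ when one of the ideals is replaced by its $p$-th power. See \cite[Section 1.6.B]{Laz04}.

\begin{theorem}[\cite{DP14}]\label{dp}
In this setting, $\displaystyle\lct(\fq)\geq\sum_{j=1}^s\frac{e_{j-1}(\fq)}{e_j(\fq)}$.
\end{theorem}

\begin{theorem}[\cite{dFEM04}]\label{dfem}
Let $(R,\fm)$ be the local ring of a smooth variety at a subvariety of codimension $k$, and let $\fa\subset R$ be $\fm$-primary. Then $e(\fa)\lct(\fa)^k\geq k^k$. If equality holds, then the integral closure of $\fa$ is a power of $\fm$.
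\end{theorem}

\subsection{Transversal slices}\label{slice}
Let $X$ be a smooth complete intersection and $D_1,\ldots,D_k$ a proper tuple on it. Let $E$ be a prime divisor over $X$ whose center $W$ has dimension $z$. Let $Y$ be the intersection of $X$ with $z$ general hyperplanes, and choose $x\in W\cap Y$. Then $Y$ is smooth, the $D_i|_Y$ meet properly, and the following hold.
\begin{itemize}
\item[(S1)] There is a prime divisor $E'$ over $Y$ with center $x$ such that $A_Y(E')=A_X(E)$ and $\ord_{E'}(D_i|_Y)=\ord_ED_i$ for all $i$.
\item[(S2)] $\Nklt(Y,\Delta|_Y)=\Nklt(X,\Delta)\cap Y$ for every effective $\Delta$ supported on $\bigcup\Supp D_i$. This set is finite if $\dim\Nklt(X,\Delta)\leq z$.
\item[(S3)] $\mult_x(D_{i_1}|_Y\cdots D_{i_j}|_Y)=\mult_W(D_{i_1}\cdots D_{i_j})$ for distinct indices $i_1,\ldots,i_j$.
\end{itemize}
For (S1) and (S2), fix a log resolution of $(X,\sum D_i)$ on which $E$ appears. By Bertini's theorem, the preimage of $Y$ is smooth and transversal to all strata. We take $E'$ to be a component over $x$ of its intersection with $E$. Only finitely many sets occur as $\Nklt(X,\Delta)$, so one choice of $Y$ works for all $\Delta$. Property (S3) holds because $x$ is a general point of $W$, and a general hyperplane section preserves multiplicities at all of its points \cite[Proposition 4.5]{dFEM03}.

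\section{Log Canonical Centers}
This section contains the two estimates described in the introduction and the examples that show sharpness. We begin with a local inequality.

\begin{lemma}\label{local}
Let $Y$ be a smooth variety of dimension $s$, and let $E$ be a prime divisor over $Y$ whose center is a closed point $x$. Let $D_1,\ldots,D_l$ be effective $\Q$-divisors through $x$ that meet properly at $x$. Put
$$\omega=\ord_E\fm_x,\qquad \eta_i=\ord_ED_i,\qquad \mu_i=\mult_x(D_1\cdots D_i),$$
where the numbering is such that $\eta_1\geq\cdots\geq\eta_l$. Suppose that $0\leq j\leq l$ and that $\mu_i\leq1$ for $1\leq i\leq j$. Then
\begin{equation}\label{localineq}
A_Y(E)\geq\eta_1+\cdots+\eta_j+(s-j)\omega.
\end{equation}
If equality holds and $j<l$, then $\mu_{j+1}\geq\eta_{j+1}/\omega$.
\end{lemma}

\begin{proof}
Near $x$, write $D_i=\frac1m\dv(f_i)$. The numbers $\omega$ and $m\eta_i$ are positive integers. Let $N$ be a common multiple of them, and set
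$$\fq=\big(f_1^{N/(m\eta_1)},\ldots,f_l^{N/(m\eta_l)}\big)+\fm_x^{N/\omega},\qquad t_i=N\,\frac{e_{i-1}(\fq)}{e_i(\fq)}\quad(1\leq i\leq s).$$
Since $\ord_E\fq=N$, Theorem \ref{dp} gives
\begin{equation}\label{sumt}
A_Y(E)\geq N\lct(\fq)\geq t_1+\cdots+t_s.
\end{equation}

We bound the $t_i$ in two ways. Replacing one copy of $\fq$ in $e_i(\fq)$ by the smaller ideal $\fm_x^{N/\omega}$ gives $e_i(\fq)\leq(N/\omega)e_{i-1}(\fq)$. Hence
\begin{equation}\label{tomega}
t_i\geq\omega\qquad(1\leq i\leq s).
\end{equation}
Next, let $i\leq l$. On a general smooth germ of dimension $i$ through $x$, the first $i$ generators of $\fq$ generate a parameter ideal of multiplicity $N^i\mu_i/(\eta_1\cdots\eta_i)$. This number is at least $e_i(\fq)=N^i/(t_1\cdots t_i)$. Hence
\begin{equation}\label{tprod}
\frac{t_1\cdots t_i}{\eta_1\cdots\eta_i}\geq\frac1{\mu_i}\qquad(1\leq i\leq l).
\end{equation}

Let $\lambda_i$ be the logarithm of the left side of \eqref{tprod}. Then $\lambda_i\geq0$ for $i\leq j$. If $j\geq 1$, the inequality $t-\eta\geq\eta\log(t/\eta)$ and summation by parts give
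\begin{equation}\label{abel}
\sum_{i=1}^j(t_i-\eta_i)\geq\sum_{i=1}^j\eta_i\log\frac{t_i}{\eta_i}=\sum_{i=1}^{j-1}(\eta_i-\eta_{i+1})\lambda_i+\eta_j\lambda_j\geq0.
\end{equation}
Now \eqref{localineq} follows from \eqref{sumt}, \eqref{abel}, and \eqref{tomega} for $i>j$.

Suppose that equality holds and $j<l$. Then $t_{j+1}=\omega$. Moreover $t_1\cdots t_j=\eta_1\cdots\eta_j$. This is trivial for $j=0$, and for $j\geq1$ it follows from \eqref{abel} because $\eta_j>0$. The case $i=j+1$ of \eqref{tprod} now reads $\omega/\eta_{j+1}\geq1/\mu_{j+1}$.
\end{proof}

\begin{proposition}\label{large}
Let $X\subset\PP^{n+c}$ be a smooth complete intersection of codimension $c$, and let $D_1,\ldots,D_k$ be a proper $k$-tuple. Let $E$ be a prime divisor over $X$ whose center $W$ has dimension at least $ck$. Then
$$A_X(E)\geq\sum_{i=1}^k\ord_ED_i,$$
and the inequality is strict if $\codim W>k$. In particular, if $0\leq a_i<1$ for all $i$, then $\Nklt(X,\sum a_iD_i)$ has dimension less than $ck$.
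\end{proposition}

\begin{proof}
Let $s=\codim W$, and let $l$ be the number of $D_i$ whose support contains $W$. Then $l\leq\min\{k,s\}$, and the remaining $D_i$ have order zero along $E$. Pass to a transversal slice as in Section \ref{slice}. By \eqref{multone} and (S3), Lemma \ref{local} applies to these $l$ divisors with $j=l$. By (S1) it gives
$$A_X(E)\geq\sum_{i=1}^k\ord_ED_i+(s-l)\omega$$
with $\omega>0$. This proves the first two assertions. The last one follows because $A_X(E)>0$.
\end{proof}

The estimate in the other direction is a standard use of vanishing, in the manner of the Kobayashi--Ochiai theorem.

\begin{lemma}\label{small}
Let $X$ be a smooth projective variety with $-K_X=rH$, where $H$ is the hyperplane class. Let $(X,\Delta)$ be an lc pair with $\Delta\sim_\Q tH$ and $t<r$. Then every lc center $W$ satisfies
$$\dim W\geq\lceil r-t\rceil-1.$$
If equality holds, then $W$ is a linear space.
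\end{lemma}

\begin{proof}
Put $z=\lceil r-t\rceil-1$, and let $j$ be an integer with $-z\leq j\leq0$. Both $jH-K_X$ and $jH-(K_X+\Delta)$ are ample. By Theorem \ref{van}, the sheaves $\OS_X(j)$ and $I_W(j)$ have no higher cohomology. Also $H^0(I_W(j))=0$. Therefore
$$\chi(\OS_W(j))=h^0(\OS_X(j)).$$
So the Hilbert polynomial of $W$ takes the value $1$ at $0$ and vanishes at $-1,\ldots,-z$. Its degree is therefore at least $z$. If its degree is $z$, then it equals $\binom{j+z}{z}$, and $\deg W=1$.
\end{proof}

\begin{example}\label{ex}
Let $2k\leq n+1$, and put $p=n+2-2k\geq1$. Use coordinates
$$x_1,\ldots,x_k,\quad y_1,\ldots,y_k,\quad w_1,\ldots,w_p$$
on $\PP^{n+1}$. Suppose that the linear section $X\cap\{y=0\}$ has codimension $k$ and is a cone with vertex $W=\{y=w=0\}\cong\PP^{k-1}$. This means that the equation of $X$ has the form
$$y_1G_1+\cdots+y_kG_k+f(w)=0,\qquad f\neq0.$$
Smooth hypersurfaces of this form exist, for instance
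$$\sum_{i=1}^ky_i\big(x_i^{d-1}+y_i^{d-1}\big)+\sum_{j=1}^pw_j^d=0.$$
The divisors $D_i=\dv(y_i)$ form a proper $k$-tuple.

Since $X$ is smooth along $W$, some $G_i$, say $G_1$, is a unit at the generic point of $W$. After dehomogenizing, $y_2,\ldots,y_k,w_1,\ldots,w_p$ form a regular system of parameters of $\OS_{X,W}$. Let $E$ be the exceptional divisor of the weighted blow-up that gives weight $d$ to these $y_i$ and weight $1$ to the $w_j$. The equation shows that $\ord_Ey_1\geq d$ as well. Thus
\begin{equation}\label{exeq}
A_X(E)=(k-1)d+p=kd-(2k-r),\qquad \ord_ED_i\geq d\quad(1\leq i\leq k).
\end{equation}
In particular, $(X,\sum D_i)$ is not lc if $2k>r$.

Now let $d\geq3$ and $r/2<k\leq n$ be arbitrary. The integer $k_0=\lfloor r/2\rfloor+1$ satisfies $k_0\leq k$ and $r<2k_0\leq n+1$. Apply the construction with $k_0$ in place of $k$, and add $k-k_0$ general hyperplane sections. The result is a proper $k$-tuple whose sum is not lc.
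\end{example}

\section{Proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
The statement for hypersurfaces is the case $c=1$. Put $D=D_1+\cdots+D_k$, and suppose that $a=\lct(X,D)<1$. Let $W$ be an lc center of $(X,aD)$. Since $ak<k<r$, Lemma \ref{small} gives
$$\dim W\geq\lceil r-ak\rceil-1\geq r-k\geq ck.$$
But $W\subset\Nklt(X,aD)$, so this contradicts Proposition \ref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $g_1,\ldots,g_s$ be the given forms, with $\deg g_i=m_i$. For $1\leq i\leq k$, the common zero locus of $g_i,\ldots,g_s$ in $X$ has codimension at least $k-i+1$. Otherwise, intersecting it with the $i-1$ remaining hypersurfaces would give $\codim Z<k$. This zero locus is the base locus of the degree $m_i$ part of the ideal $(g_i,\ldots,g_s)$.

Choose a general element $f_i$ of this part, successively for $i=k,k-1,\ldots,1$. At each step, $f_i,\ldots,f_k$ cut out a set of codimension $k-i+1$. So the divisors $\frac1{m_i}\dv(f_i)$ form a proper $k$-tuple. By Theorem \ref{A}, every prime divisor $E$ over $X$ satisfies
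$$A_X(E)\geq\sum_{i=1}^k\frac{\ord_Ef_i}{m_i}\geq\Big(\sum_{i=1}^k\frac1{m_i}\Big)\ord_EI_Z.$$

(2) Part (1), with all degrees equal to $mr$, gives $\alpha^{(k)}(X)\geq k/r$. The $r$-th powers of $k$ general linear forms define a complete intersection of threshold $k/r$, so equality holds.
\end{proof}

\section{Proof of Theorem \ref{B}}
In this section $2k=r+1$, or equivalently $n+2-2k=d-1$. Both parts of the theorem rest on the following proposition.

\begin{proposition}\label{border}
Let $D_1,\ldots,D_k$ be a proper $k$-tuple. Let $b_1,\ldots,b_k\in[0,1)$ be rational numbers with $t=\sum b_i\leq k-1/d$. Suppose that $(X,\sum b_iD_i)$ is lc and that $W$ is an lc center. Then $t=k-1/d$, the center $W$ is a linear space of dimension $k-1$, and
$$\mult_W(D_1\cdots D_k)\geq d.$$
\end{proposition}

\begin{proof}
We have $r-t>k-1$. By Lemma \ref{small} and Proposition \ref{large},
$$k-1\leq\lceil r-t\rceil-1\leq\dim W\leq k-1.$$
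So equality holds in Lemma \ref{small}, and $W$ is a linear space of dimension $k-1$.

Let $E$ be an lc place with center $W$, and take $Y$, $x$ and $E'$ as in Section \ref{slice}. Then $Y$ has dimension $s=n-k+1$, and
$$-K_Y=(r-k+1)H=kH.$$
Put $\omega=\ord_{E'}\fm_x$ and $\eta_i=\ord_{E'}(D_i|_Y)$, and renumber so that $\eta_1\geq\cdots\geq\eta_k$. Since $A_Y(E')=\sum b_i\eta_i$, the number
$$\theta=\sum_{i=1}^k\eta_i-A_Y(E')=\sum_{i=1}^k(1-b_i)\eta_i$$
is positive, and
\begin{equation}\label{th1}
\theta\geq(k-t)\eta_k\geq\eta_k/d.
\end{equation}
We now prove two upper bounds for $\theta$.

For rational $0<\epsilon<1$, let $\Delta=(1-\epsilon)\sum D_i|_Y$ and $\JJ=\JJ(Y,\Delta)$. By Proposition \ref{large} and (S2), the sheaf $\OS_Y/\JJ$ has finite support. The divisor $-(K_Y+\Delta)\sim_\Q\epsilon kH$ is ample, so $H^1(Y,\JJ)=0$. Hence $H^0(Y,\OS_Y)=\C$ surjects onto $H^0(Y,\OS_Y/\JJ)$. Therefore $\OS_Y/\JJ$ has length at most one, and $\fm_x\subset\JJ_x$. By \eqref{mi},
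$$\omega>(1-\epsilon)\sum\eta_i-A_Y(E').$$
Letting $\epsilon\to0$, we obtain
\begin{equation}\label{th2}
\theta\leq\omega.
\end{equation}

By \eqref{multone} and (S3), the product of any $i\leq k-1$ of the divisors $D_1|_Y,\ldots,D_k|_Y$ has multiplicity at most $1$ at $x$. If only $l<k$ of these divisors passed through $x$, then Lemma \ref{local} with $j=l$ would give $\theta\leq0$. So all $k$ of them pass through $x$. We apply Lemma \ref{local} with $l=k$ and $j=k-1$. Since $s-j=n+2-2k=d-1$, it gives
\begin{equation}\label{th3}
\theta\leq\eta_k-(d-1)\omega.
\end{equation}

Combining \eqref{th1}, \eqref{th2} and \eqref{th3}, we get
$$\eta_k\leq d\theta\leq\theta+(d-1)\omega\leq\eta_k.$$
So equality holds in all three. As $\eta_k>0$, this gives $t=k-1/d$ and $\eta_k=d\omega$. Equality in \eqref{th3} is equality in Lemma \ref{local}. That lemma and (S3) now give
$$\mult_W(D_1\cdots D_k)\geq\eta_k/\omega=d.\qedhere$$
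\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Suppose that $\lambda=\lct(X,\sum a_iD_i)<1$. Then Proposition \ref{border} applies to $b_i=\lambda a_i$. But $\sum b_i<k-1/d$, which is a contradiction.

(2) By part (1), Proposition \ref{border} applies to $b_i=a_i$. Thus $\sum a_i=k-1/d$, and the effective cycle $D_1\cdots D_k$ has multiplicity at least $d$ along a linear space $W\cong\PP^{k-1}$. This cycle has degree $d$, and each of its components $V$ satisfies $\mult_WV\leq\deg V$. So $\mult_WV=\deg V$ for every component. This means that every $V$ is a cone with vertex $W$.

Assume now that $d\geq4$, so that $2k=n+3-d<n$. For $x\in W$, each component $V$ is a union of lines through $x$, so it lies in the tangent hyperplane of $X$ at $x$. Since the Gauss map is finite, these hyperplanes form a family of dimension $k-1$. Hence $k$ of them are linearly independent. Let $L$ be the intersection of these $k$ hyperplanes.

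We have $\dim L=n+1-k>n/2$, so $L\not\subset X$. Thus $X\cap L$ has pure codimension $k$ and degree $d$. All of its components have degree divisible by $d$, so it is irreducible. It contains every $V$, and therefore it equals $\bigcap\Supp D_i$.

For the converse, use Example \ref{ex}. If $\sum a_i=k-1/d$, then \eqref{exeq} gives
$$\ord_E\Big(\sum a_iD_i\Big)\geq kd-1=A_X(E).$$
So the pair is not klt, and it ceases to be lc when any coefficient is increased.
\end{proof}

\section{Proof of Theorem \ref{C}}
In this section $2k<r$. In particular $2k<n$. We first identify the base locus of an extremal linear system.

\begin{proposition}\label{linear}
Let $\MM\subset|mH|$ be a linear system whose base locus has codimension at least $k$, and suppose that $\lct(X,\MM)=k/m$. Then there is a reduced irreducible linear section $W\subset X$ of codimension $k$ along which every member of $\MM$ has multiplicity at least $m$.
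\end{proposition}

\begin{proof}
Let $\fb$ be the base ideal of $\MM$. Let $E$ be a prime divisor with $A_X(E)=\frac km\ord_E\fb$, and let $W$ be its center. Take $N>k$ general members $M_1,\ldots,M_N\in\MM$. By Bertini's theorem on a log resolution of $\fb$, the pair $(X,\frac{k}{mN}\sum M_j)$ is lc, and $E$ is an lc place of it. Lemma \ref{small} with $t=k$ gives
$$\dim W\geq r-k-1\geq k.$$

Let $f_1,\ldots,f_k$ define general members of $\MM$. The divisors $D_i=\frac1m\dv(f_i)$ form a proper $k$-tuple, and $A_X(E)\leq\sum\ord_ED_i$. Proposition \ref{large} therefore gives $\codim W\leq k$. Since $W$ lies in the base locus, $\codim W=k$.

Consider the cycle $Z=\dv(f_1)\cdots\dv(f_k)$, which has degree $m^kd$, and the ideal $\fa=(f_1,\ldots,f_k)\subset\OS_{X,W}$. The coefficient of $W$ in $Z$ is $e(\fa)$. Since $\lct(\fa)\leq k/m$, Theorem \ref{dfem} gives $e(\fa)\geq m^k$. On the other hand, $d$ divides $\deg W$. It follows that
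$$Z=m^kW,\qquad \deg W=d,$$
and that equality holds in Theorem \ref{dfem}. The integral closure of $\fa$ is thus a power of the maximal ideal. It has multiplicity $m^k$, so it is the $m$-th power. Hence the $f_i$ vanish to order at least $m$ along $W$. Since they are general, so does every member of $\MM$.

It remains to show that $W$ is a linear section. We do this by computing the genus of a curve section. Theorem \ref{puk}, applied to $Z=m^kW$, shows that the singular locus of $W$ has dimension at most $k-1$. Let $Y$ be the intersection of $X$ with $n-k-1\geq k$ general hyperplanes. Then $Y\subset\PP^{k+2}$ is a smooth hypersurface, and $C=W\cap Y$ is a smooth irreducible curve of degree $d$. On $Y$, the $f_i$ vanish to order at least $m$ along $C$, and their intersection cycle is $m^kC$.

Let $\sigma\colon\widetilde Y\to Y$ be the blow-up of $C$. Let $F$ be its exceptional divisor, and put $B=\sigma^*H-F$. The $f_i$ define $k$ sections of $\OS_{\widetilde Y}(mB)$. We claim that these sections have no common zero.

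This is clear outside $F$. Let $x\in C$, and let $T\subset Y$ be a smooth hypersurface germ transversal to $C$ at $x$. The $k$ functions $f_i|_T$ have order at least $m$ at $x$, and their intersection number there is $m^k$. So each has order exactly $m$, and their leading forms have no common nontrivial zero \cite[Corollary 12.4]{Ful98}. These leading forms are the restrictions of our sections to $\sigma^{-1}(x)$. This proves the claim.

The claim implies $B^k\cdot F=0$. If $N_C$ is the normal bundle of $C$ in $Y$, then
$$B^k\cdot F=\deg\big(N_C^\vee\otimes\OS_C(1)\big)=kd-\deg N_C.$$
Hence $\deg N_C=kd$. By adjunction,
$$2g(C)-2=K_Y\cdot C+\deg N_C=(d-k-3)d+kd=d(d-3).$$
Thus $C$ has the genus of a smooth plane curve of degree $d$. By Castelnuovo's bound, $C$ lies in a plane.

For an irreducible variety of dimension at least two, a general hyperplane section preserves the codimension in the linear span. So $W$ spans a linear space $L$ of dimension $n-k+1>n/2$. Then $L\not\subset X$, and comparing degrees gives $W=X\cap L$ as schemes.
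\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The inequality $\lct(X,\MM)\geq k/m$ follows from Corollary \ref{cor}.

Suppose that equality holds. Let $W=X\cap\{\ell_1=\cdots=\ell_k=0\}$ be the linear section given by Proposition \ref{linear}. Let $R$ be the homogeneous coordinate ring of $X$, and let $P=(\ell_1,\ldots,\ell_k)\subset R$. The ideal $P$ is prime, and it is generated by a regular sequence in a Cohen--Macaulay ring. Hence $P^m$ is $P$-primary. A form that defines a member of $\MM$ vanishes to order at least $m$ along $W$, so it lies in $P^m$. Since it has degree $m$, it is a form in $\ell_1,\ldots,\ell_k$.

Conversely, suppose that all members of $\MM$ are defined by forms in $\ell_1,\ldots,\ell_k$. Let $W$ be a component of $X\cap\{\ell_1=\cdots=\ell_k=0\}$. Then $\codim W\leq k$, and the base ideal of $\MM$ has order at least $m$ along $W$. The blow-up of $W$ at its generic point gives $\lct(X,\MM)\leq k/m$.
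\end{proof}

\end{document}
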